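\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\cX}{\mathcal X}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\dd}{\,\mathrm d}

\title{Conditional simulation of max-stable processes\\ from dense networks at subexponential cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
To simulate a max-stable process given its values at $k$ sites, the procedure of Dombry, \'Eyi-Minko and Ribatet first draws a partition of the sites, whose distribution involves $2^k-1$ integrals. We replace this step by a sequential sampler and bound its cost when the data come from the model. For Brown--Resnick and Schlather processes with any shape parameter $\kappa\in(0,2)$, observed at arbitrary sites in a bounded region, any fixed total variation accuracy is reached with polynomially many integrals on the line and with $\exp\{k^{(2-\kappa)/4+o(1)}\}$ integrals in the plane, provided the smallest spacing is at least an inverse power of $k$. No decay of dependence is needed. For every regular sample-continuous process on a compact region, in any dimension, $\exp\{o(k)\}$ integrals suffice.
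\end{abstract}

\section{Introduction}

Max-stable processes are the standard models for spatial extremes. With unit Fr\'echet margins they can be written as (Schlather, 2002)
\begin{equation}\label{eq:rep}
Z(x)=\max_{i\ge1}\varphi_i(x),\qquad \varphi_i=\zeta_iY_i,\qquad x\in\cX\subset\mathbb R^d,
\end{equation}
where $\zeta_1>\zeta_2>\cdots$ form a Poisson process with intensity $\zeta^{-2}\dd\zeta$ and the $Y_i$ are independent copies of a continuous process $Y$ whose positive part has unit mean. The Brown--Resnick process takes $Y=\exp\{W-\mathrm{var}(W)/2\}$, for a centred Gaussian process $W$ with stationary increments and semivariogram $\gamma$. Its law depends only on $\gamma$ (Kabluchko et al., 2009). The Schlather process takes $Y=(2\pi)^{1/2}G$, for a standard Gaussian process $G$ with correlation function $\rho$. We consider the usual families
\begin{equation}\label{eq:models}
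\gamma(h)=(|h|/\lambda)^\kappa,\qquad \rho(h)=\exp\{-(|h|/\lambda)^\kappa\},\qquad \lambda>0,\quad 0<\kappa<2 .
\end{equation}

Wang \& Stoev (2011) solved the conditional simulation problem for max-linear models, and Oesting \& Schlather (2014) treated a class of moving maxima on the line. Dombry \& \'Eyi-Minko (2013) described the conditional distribution in general. For models with densities, which include \eqref{eq:models}, Dombry et al. (2013) turned this description into a three-step procedure.

The difficult step draws the partition that records which sites owe their maximum to the same function $\varphi_i$. Its distribution is built from one integral for each nonempty subset of the $k$ sites. Dombry et al. (2013) therefore use a Gibbs sampler, which also underlies likelihood methods (Dombry et al., 2017; Huser et al., 2019). We know of no published bound on its mixing time for the models \eqref{eq:models}, nor of a published sampler for them whose cost is proved to be less than exponential in $k$.

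This paper gives such a sampler for a dense network in a fixed region. In this setting a few functions each cover many sites, so the problem does not split into nearly independent pieces. We use instead the fact that the boundaries between these functions are thin. A line meets the boundaries at few places, and elsewhere the observations screen one side of the line from the other.

\section{Conditional simulation from dense networks}

\subsection{General framework}

The process is regular if, for distinct sites $x=(x_1,\ldots,x_k)$, the Poisson process $\{\varphi_i(x)\}$ has an intensity function $\lambda_x$. Let $z=(z_1,\ldots,z_k)$ be the observed value of $Z(x)$. For $j\le k$, the hitting scenario $\theta_j$ is the partition of $\{1,\ldots,j\}$ that groups the sites at which the maximum in \eqref{eq:rep} is attained by the same function. Thus $\theta_j$ extends $\theta_{j-1}$, by adding $j$ to a block or as a singleton.

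For a nonempty $B\subset\{1,\ldots,j\}$ with complement $B^c$ in $\{1,\ldots,j\}$, and a partition $\tau$ of $\{1,\ldots,j\}$, put
\[
w_j(B)=\int_{\{u<z_{B^c}\}}\lambda_{(x_B,x_{B^c})}(z_B,u)\dd u,\qquad g_j(\tau)=\prod_{B\in\tau}w_j(B),\qquad g_0=1 .
\]
We use the two assertions of Theorem 1 of Dombry et al. (2013).
\begin{itemize}
\item[(a)] Given the first $j$ observations, $\theta_j$ has distribution $\pi_j\propto g_j$.
\item[(b)] Given $Z(x)=z$ and $\theta_k=\tau$, the vector $Z(s)$, $s\in\cX^m$, is the maximum of independent terms. Each block $B\in\tau$ contributes a function drawn from the conditional intensity given $\varphi(x_B)=z_B$, restricted to $\varphi(x_{B^c})<z_{B^c}$. The other terms are the functions of an independent copy of $\{\varphi_i\}$ that satisfy $\varphi(x)<z$.
\end{itemize}
For the models \eqref{eq:models}, a weight $w_j(B)$ is an explicit factor times a multivariate normal or Student probability. We measure cost by the number of weights evaluated.

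Our sampler sweeps across the sites. Choose units so that $\cX$ has diameter at most one, let $\delta$ be the smallest distance between two sites, and put
\[
L=\log(2+k+1/\delta),\qquad \cR=\{2,1,\tfrac12,\tfrac14,\ldots\}\cap[\delta/2,2].
\]
For $r\in\cR$, let $\mathcal N_r$ be a maximal set of sites with mutual distances at least $r$. When $d=2$, the crowding of a direction is the largest number of points of $\mathcal N_r$ in a closed strip of width $3r$ perpendicular to it, maximized over $r\in\cR$. The crowding changes only when two points of some $\mathcal N_r$ have projections $3r$ apart, so it can be minimized in time polynomial in $k$ and $L$.

\begin{theorem}\label{thm}
Let $\cX\subset\mathbb R^d$ be compact, $d\in\{1,2\}$, and let $Z$ be a Brown--Resnick or Schlather process as in \eqref{eq:models}. For $k\ge2$ distinct sites in $\cX$, consider the following procedure.

Step 1. Number the sites from left to right if $d=1$, and by their projections on a direction of least crowding if $d=2$.

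Step 2. Start from $N$ copies $\tau^1,\ldots,\tau^N$ of the empty partition. For $j=1,\ldots,k$, give the weight $g_j(\tau')/g_{j-1}(\tau^n)$ to each pair $(n,\tau')$ in which $\tau'$ extends $\tau^n$ to $\{1,\ldots,j\}$. Draw $N$ pairs independently with probabilities proportional to these weights, and take their partitions $\tau'$ as the new $\tau^1,\ldots,\tau^N$.

Step 3. Draw $\tilde Z(s)$ as in \textup{(b)}, with $\tau=\tau^1$.

Step 2 evaluates at most $Nk^2$ weights $w_j(B)$. For each $\varepsilon\in(0,1)$ there is a constant $C_\varepsilon$, depending only on $\varepsilon$, the model and $\cX$, such that if
\[
\log N\ge\begin{cases}C_\varepsilon L&(d=1),\\ C_\varepsilon\,k^{(2-\kappa)/4}L^7&(d=2),\end{cases}
\]
then, for all $m$ and $s\in\cX^m$, the total variation distance between the law of $\tilde Z(s)$ and the law of $Z(s)$ given $Z(x)=z$ is at most $\varepsilon$ on average over $z\sim Z(x)$. Moreover $C_\varepsilon\le\varepsilon^{-o(1)}$ as $\varepsilon\to0$.
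\end{theorem}

For grids, and with high probability for sites drawn independently from a bounded density, $L=O(\log k)$. At fixed accuracy the cost on the line is then polynomial in $k$, with no Markov assumption. In the plane, the values $\kappa=0.5$, $1$ and $1.5$ studied by Dombry et al. (2013) give exponents $k^{3/8}$, $k^{1/4}$ and $k^{1/8}$ in place of $k$, up to logarithmic factors.

The guarantee is approximate and averaged over the data, whereas enumeration is exact for every $z$. We have not optimized the constants and make no claim about performance for small $k$.

\subsection{Structure of the extremal functions}

We state three lemmas, whose proofs are in the Appendix. Put $H=\kappa/2$. The letters $c$ and $C$ denote positive constants that depend only on the model and $\cX$.

Both models are driven by a centred stationary Gaussian process $G$ with a Lipschitz spectral density $S$ such that
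\begin{equation}\label{eq:S}
c\le(1+|\xi|)^{d+\kappa}S(\xi)\le C,\qquad |\nabla S(\xi)|\le C(1+|\xi|)^{-d-\kappa-1}\quad\text{almost everywhere}.
\end{equation}
Its reproducing kernel Hilbert space $\cH$ has squared norm $\|f\|^2$ proportional to $\int|\hat f|^2/S$, so it is the Sobolev space of order $(d+\kappa)/2$. From \eqref{eq:S},
\begin{equation}\label{eq:holder}
E\{G(x)-G(y)\}^2\le C|x-y|^{2H},\qquad |f(x)-f(y)|\le C\|f\|\,|x-y|^H\quad(f\in\cH).
\end{equation}
If a finite set $O$ is at distance at least $r$ from $x$, where $r\le1$, then
\begin{equation}\label{eq:lnd}
\mathrm{var}\{G(x)\mid G(O)\}\ge c\,r^{2H}.
\end{equation}
Indeed, the left side is the supremum of $f(x)^2/\|f\|^2$ over functions vanishing on $O$, and a smooth bump of radius $r$ and height one has $\|f\|^2\le Cr^{-2H}$.

\begin{lemma}\label{lem:rep}
The process $Z$ can be constructed on $\cX$ with $\varphi_i=\exp(X_i)$ in the Brown--Resnick case and $\varphi_i=X_i$ in the Schlather case, where
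\[
X_i=a_i(G_i+m_i),\qquad a_i>0,\quad m_i\in\cH,
\]
and the $G_i$ are independent copies of a process satisfying \eqref{eq:S}, independent of $(a_i,m_i)_{i\ge1}$. There is an integer $K\ge2+\log(1/\varepsilon)$, with $K\le\varepsilon^{-o(1)}$, such that the following hold on an event $\Omega_1$ of probability at least $1-\varepsilon/4$:
\begin{itemize}
\item[\textup{(i)}] no $\varphi_i$ with $i>K$ attains the maximum anywhere in $\cX$;
\item[\textup{(ii)}] $|\log a_i|\le K$ and $\|m_i\|\le K$ for $i\le K$.
\end{itemize}
\end{lemma}

For disjoint finite sets $A,Q,O$, write $I(A;Q\mid O)$ for the conditional mutual information of $G(A)$ and $G(Q)$ given $G(O)$. The next lemma is related to the screening effect in kriging (Stein, 2011). Its point is that $O$ is arbitrary.

\begin{lemma}\label{lem:screen}
Let $d\le2$. Suppose that $A$ lies in a cube with centre $y$ and side $r\le1$, and that $Q$ lies outside the concentric cube of side $2r$. Put $\Delta=\min\{1,\mathrm{dist}(y,O)\}/r$, with $\Delta=1/r$ if $O$ is empty. Then
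\[
I(A;Q\mid O)\le C\log(2+\Delta)\,\{\log(2+|A|)\}^{d-1}.
\]
\end{lemma}

The last lemma is a version, for several scales at once, of a theorem of Alon et al. (1989).

\begin{lemma}\label{lem:dir}
If $d=2$, some direction has crowding at most $Ck^{1/2}L^2$.
\end{lemma}

\section{Sequential Monte Carlo sampler}

In this section $Z$ is any regular process and the order of the sites is arbitrary. Step 2 is a particle filter on partitions, of the kind used for mixture models (Fearnhead, 2004). At stage $j$ a particle $\tau$ needs $w_j(\{j\})$ and, for $B\in\tau$, $w_j(B)$ and $w_j(B\cup\{j\})$. These are at most $2j-1$ weights, which gives the count $Nk^2$. If all pairs have weight zero at some stage, which cannot happen for \eqref{eq:models}, the output is arbitrary.

Let $\hat\pi$ be the distribution of the output of Step 2 given $z$. For $j\le l\le k$ define
\[
\beta_{j,l}(\tau)=\frac{\pr\{\theta_j=\tau\mid Z(x_1)=z_1,\ldots,Z(x_l)=z_l\}}{\pi_j(\tau)} .
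\]
Andrieu et al. (2018) and Huggins \& Roy (2019) bound the error of a particle filter through the supremum of such ratios. Their second-moment argument needs the ratios only along the true path, much as in the analysis of importance sampling by Chatterjee \& Diaconis (2018). We give this version in full.

\begin{proposition}\label{prop}
For $M\ge1$ and $z=Z(x)$,
\[
E\{d_{\rm TV}(\hat\pi,\pi_k)\}\le\pr\Big\{\max_{j<l}\beta_{j,l}(\theta_j)>M\Big\}+kM/N .
\]
\end{proposition}

\begin{proof}
Fix $z$. Let $R_j(\tau,\tau')=\pi_j(\tau')/\pi_{j-1}(\tau)$ if $\tau'$ extends $\tau$ and $\pi_{j-1}(\tau)>0$, and let it be zero otherwise. Let $\mu_j$ be the empirical distribution of the particles after stage $j$. Put $\Gamma_j=c_j\mu_j$, where $c_0=1$ and $c_j=\Gamma_{j-1}(R_j1)$. Given the past, the new particles are independent with distribution $\Gamma_{j-1}R_j/c_j$. Hence $\Gamma_j(f)$ has conditional mean $\Gamma_{j-1}(R_jf)$, and $\Gamma_j(f)\Gamma_j(h)$ has conditional mean
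\begin{equation}\label{eq:second}
(1-N^{-1})\,\Gamma_{j-1}(R_jf)\,\Gamma_{j-1}(R_jh)+N^{-1}\,\Gamma_{j-1}\{R_j(fh)\}\,\Gamma_{j-1}(R_j1).
\end{equation}

Call a partition $\tau$ good if its restrictions $\tau_j$ to $\{1,\ldots,j\}$ satisfy $\pi_j(\tau_j)>0$ and $\beta_{j,l}(\tau_j)\le M$ for all $j\le l$. For a good $\tau$, put
\[
f_j=1_{\{\tau_j\}}/\pi_j(\tau_j),\qquad h_{j,l}=R_{j+1}\cdots R_l1,\qquad b_{j,l}=E\{\Gamma_j(f_j)\Gamma_j(h_{j,l})\},
\]
with $h_{j,j}=1$. We have $R_jf_j=f_{j-1}$ and $h_{j,l}(\tau_j)\le\beta_{j,l}(\tau_j)\le M$. So \eqref{eq:second} gives
\[
b_{j,l}\le b_{j-1,l}+(M/N)\,b_{j-1,j},\qquad b_{0,l}\le1,
\]
and therefore $b_{k,k}\le(1+M/N)^k$. Since also $E\{\Gamma_k(f_k)\}=1$,
\[
E\{c_k\mu_k(\tau)\}=\pi_k(\tau),\qquad E\{c_k^2\mu_k(\tau)\}\le(1+M/N)^k\pi_k(\tau).
\]
The Cauchy--Schwarz inequality now gives
\[
\hat\pi(\tau)=E\{\mu_k(\tau)\}\ge(1+M/N)^{-k}\pi_k(\tau)\ge(1-kM/N)\pi_k(\tau).
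\]
Thus $d_{\rm TV}(\hat\pi,\pi_k)\le\pi_k(\text{not good})+kM/N$. Finally average over $z$, noting that $\pi_j(\theta_j)>0$ almost surely.
\end{proof}

A first consequence needs no Gaussian structure. Let $\vartheta(x,y)=E\max\{Y(x),Y(y),0\}$ be the extremal coefficient.

\begin{corollary}\label{cor}
Let $Z$ be regular and sample-continuous on a compact set $\cX\subset\mathbb R^d$, $d\ge1$, and fix $\varepsilon$. Uniformly over the sites, $E\{d_{\rm TV}(\hat\pi,\pi_k)\}\le\varepsilon$ holds for some $N=\exp\{o(k)\}$. If $\vartheta(x,y)-1=O(|x-y|^H)$ for some $H\in(0,1]$, it holds for some $N=\exp\{O(k^{1-H/d}\log k)\}$.
\end{corollary}

\begin{proof}
Here we may replace $Y$ by its positive part. Two sites $x,y$ share a block with probability $E[1/V\{Y(x),Y(y)\}]$, where $V(a,b)=E\max\{Y(x)/a,Y(y)/b\}$ and the integrand is zero if $Y(x)Y(y)=0$ (Dombry et al., 2018). As $V(a,b)\le\vartheta/\min(a,b)$, this probability is at least $(2-\vartheta)/\vartheta\ge1-2(\vartheta-1)$.

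Take a spanning tree on the sites that minimizes the sum $t$ of $\vartheta-1$ over its edges. Covering $\cX$ by finitely many small balls and using the uniform continuity of $\vartheta$ gives $t=o(k)$. In the H\"older case $t=O(k^{1-H/d})$, by concavity and because some spanning tree has length $O(k^{1-1/d})$.

Almost surely, finitely many functions attain the maximum on $\cX$ (Dombry \& \'Eyi-Minko, 2013, \S2). By this and Markov's inequality there is a $K'$, not depending on the sites, such that with probability at least $1-\varepsilon/2$ the partition $\theta_k$ has at most $K'$ blocks and cuts at most $8t/\varepsilon$ edges of the tree. The set $\mathcal S$ of such partitions has size at most $\sum_{n\le8t/\varepsilon}\binom kn(K')^n$. Now $\beta_{j,l}\le1/\pi_j$, and
\[
\pr\{\theta_k\in\mathcal S,\ \pi_j(\theta_j)<1/M\}\le|\mathcal S|/M .
\]
Apply Proposition \ref{prop} with $M=4k|\mathcal S|/\varepsilon$ and $N=\lceil4kM/\varepsilon\rceil$.
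\end{proof}

For the planar models \eqref{eq:models}, Corollary \ref{cor} gives the exponent $k^{1-\kappa/4}$. Theorem \ref{thm} divides it by $k^{1/2}$, by describing the partition only near the sweeping line. The next lemma converts such a description into a bound on $\beta_{j,l}$.

\begin{lemma}\label{lem:code}
Let $\Theta$ take finitely many values and let $U,V$ be random vectors, with joint density $p(\theta,u,v)$. Let $\tilde P_\sigma$, $\sigma\in\Sigma$, be finitely many distributions with densities, under each of which $\Theta$ and $V$ are independent given $U$. Suppose that an event $\Omega$ and a number $c_0\ge1$ satisfy
\begin{equation}\label{eq:dom}
\pr\{\Omega,\ (\Theta,U,V)\in F\}\le c_0\sum_{\sigma\in\Sigma}\tilde P_\sigma(F)^{1/6}
\end{equation}
for all measurable $F$. Then, for $\alpha\in(0,1)$ and $M=(c_0|\Sigma|/\alpha)^8$,
\[
\pr\{\Omega,\ p(\Theta\mid U,V)>M\,p(\Theta\mid U)\}\le3\alpha .
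\]
\end{lemma}

\begin{proof}
Write the density of $\tilde P_\sigma$ as $q_\sigma(\theta,u)q_\sigma(v\mid u)$, and put $t=|\Sigma|/\alpha$. By Markov's inequality, the inequalities
\[
q_\sigma(\theta,u)\le t\,p(\theta,u),\qquad q_\sigma(v\mid u)\le t\,p(v\mid u)\qquad(\sigma\in\Sigma)
\]
all hold outside a set of probability at most $2\alpha$ under $p$. Let $F$ be the set where they hold and $p(\theta,u,v)>Mp(\theta,u)p(v\mid u)$. Then $\tilde P_\sigma(F)\le t^2/M\le(c_0t)^{-6}$, so the right side of \eqref{eq:dom} is at most $\alpha$.
\end{proof}

\section{Number of particles}

We now prove Theorem \ref{thm}. The sites are numbered as in Step 1, and $C_K$ denotes any quantity bounded by $CK^C$. On $\Omega_1$, the label of a site is the index $i\le K$ of the function that attains the maximum there.

\subsection{Cells along the sweeping line}

Fix $j<k$. The depth of a point $y$ is $e^{T}(x_j-y)$, where $e$ is the unit vector in the direction of the sweep. The sites $x_1,\ldots,x_j$ have depths in $[0,1]$, and the later sites have depth at most zero.

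Enclose $x_1,\ldots,x_j$ in a half-open cube of side $2$ with depths $[0,2)$, called the root, and subdivide it dyadically. A dyadic cube of side $r$ is a front cell if its depths are $[0,r)$. Half of the children of a front cell are front cells, and we call the others rear cells. A rear cell of side $r$ has depths $[r,2r)$, so all later sites lie outside the concentric cube of side $2r$.

A front cell is mixed if it contains two of $x_1,\ldots,x_j$ with different labels. The parent of a mixed cell is mixed, so the mixed cells form a tree, possibly empty. Their sides belong to $\cR$.

\begin{lemma}\label{lem:mixed}
On an event $\Omega\subset\Omega_1$ of probability at least $1-\varepsilon/2$, for every $j$ the number of mixed cells is at most $J$, where $J=CL$ if $d=1$ and $J=C_Kk^{(1-H)/2}L^5$ if $d=2$.
\end{lemma}

\begin{proof}
On the line there is one front cell of each size, and $|\cR|\le CL$. For the plane we use a moment argument familiar from the theory of local times (Berman, 1973).

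Condition on values of $(a_i,m_i)$ that satisfy (ii). For distinct $i,i'\le K$, the process
\[
D=(X_i-X_{i'})/(a_i^2+a_{i'}^2)^{1/2}
\]
is a copy of $G$ plus a fixed function of norm at most $2K$. By \eqref{eq:holder}, the Gaussian tail bound and a union bound, with probability at least $1-\varepsilon/8$,
\[
|D(x)-D(y)|\le C_KL^{1/2}|x-y|^H
\]
for all sites $x,y$ and all pairs $i,i'$. In each front cell containing one of $x_1,\ldots,x_j$, choose one such site in advance as its representative. If a cell of side $r$ contains the labels $i$ and $i'$, then $D$ takes both signs at its sites. Its representative then satisfies $|D|\le h$, where $h=C_KL^{1/2}r^H$.

Fix $j$, $r\in\cR$ and $i,i'$. Split the row of front cells of side $r$ into those in even and in odd positions, and list the representatives of one class in order as $y_1,\ldots,y_n$. Then $|y_a-y_{a'}|\ge r|a-a'|$ and $nr\le2$. Each representative is within distance $r$ of a point of $\mathcal N_r$. These points lie in a strip of width $3r$, and each serves at most three cells. Lemma \ref{lem:dir} therefore gives $n\le Ck^{1/2}L^2$.

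Let $\nu$ be the number of indices $a$ with $|D(y_a)|\le h$. For $0=n_0<n_1<\cdots<n_t\le n$, successive conditioning and \eqref{eq:lnd} give
\[
\pr\{|D(y_{n_1})|\le h,\ldots,|D(y_{n_t})|\le h\}\le\prod_{a=1}^t\frac{Ch}{\{r(n_a-n_{a-1})\}^H}.
\]
For the first factor we have used $rn_1\le2$. Summing over the gaps $n_a-n_{a-1}$, and using $H<1$, we obtain
\[
E\binom\nu t\le b^t,\qquad b=1+Chr^{-H}n^{1-H}\le C_Kk^{(1-H)/2}L^{5/2}.
\]
Hence $E[\{1+1/(2b)\}^\nu]\le2$, and so $\pr(\nu>3bu)\le2\exp(-u)$ for $u>0$.

There are at most $2kK^2|\cR|$ choices of $j$, $r$, the pair and the parity. With a suitable $u=C_KL$, we have $\nu\le3bu$ for all of them with probability at least $1-\varepsilon/8$. Summing over $r$, the pairs and the parities gives the result.
\end{proof}

\subsection{Decoupling the two sides}

Fix $j<l\le k$ and put $Q=\{x_{j+1},\ldots,x_l\}$. Let $\Theta=\theta_j$, and let $U$ and $V$ be the values of $\max_iX_i$ at $x_1,\ldots,x_j$ and on $Q$ respectively. Then $\beta_{j,l}(\theta_j)=p(\Theta\mid U,V)/p(\Theta\mid U)$. We construct distributions that satisfy \eqref{eq:dom}.

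A description $\sigma$ has three parts. The first is a set of at most $J$ front cells with sides in $\cR$, closed under taking parents; we call it the tree. Its leaves are the front children of its cells that are not themselves in the tree, or the root alone if the tree is empty. The second part is a label in $\{1,\ldots,K\}$ for each leaf. The third is a list $\hat a_1,\ldots,\hat a_K$ of numbers $\exp(n/k)$, where $n$ is an integer and $|n|\le Kk$. There are at most $4^n$ trees with $n$ cells, each with at most $n+1$ leaves. So the set $\Sigma$ of descriptions satisfies
\begin{equation}\label{eq:count}
|\Sigma|\le(4K)^{J+1}(2Kk+1)^K .
\end{equation}
On $\Omega$, the true description consists of the mixed cells, the common label of the sites in each leaf, and the $a_i$ rounded upwards. Leaves without sites receive the label $1$.

Fix any $\sigma\in\Sigma$. Each of $x_1,\ldots,x_j$ lies either in a leaf or in a rear child of a cell of the tree. Let $O_i$ be the set of those in leaves labelled $i$, and let $A$ be the set of those in rear children. Split $A$ according to these rear cells into nonempty sets $A_1,A_2,\ldots$, the cells having sides $r_1\ge r_2\ge\cdots\ge\delta/4$. By the chain rule,
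\[
I(A;Q\mid O_i)=\sum_nI(A_n;Q\mid O_i\cup A_1\cup\cdots\cup A_{n-1}),
\]
and Lemma \ref{lem:screen} applies to every term.

In the plane there are at most $2J$ terms, each at most $CL^2$. On the line put $r_0=2$. Then $r_{n-1}\ge2r_n$, and the $n$th term has $\Delta\le2r_{n-1}/r_n$, because for $n\ge2$ the set $A_{n-1}$ has depths below $2r_{n-1}$. This term is thus at most $C\log(r_{n-1}/r_n)$, and the sum telescopes. Consequently
\begin{equation}\label{eq:info}
I_\sigma=\sum_{i=1}^KI(A;Q\mid O_i)\le I_*=\begin{cases}CKL&(d=1),\\ CKJL^2&(d=2).\end{cases}
\end{equation}

Define a map $\Psi_\sigma$ from the vectors $X_i(O_i\cup A\cup Q)$, $i\le K$, to triples $(\theta,u,v)$ as follows. A site of $O_i$ receives the label $i$ and the value of $X_i$. A site of $A\cup Q$ receives the value $\max_{i\le K}X_i$ and the maximizing label. The partition $\theta$ groups the first $j$ sites by label, and $u$ and $v$ list the values. On $\Omega$ we have $(\Theta,U,V)=\Psi_\sigma(X)$ for the true description $\sigma$.

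Let $\tilde G_1,\ldots,\tilde G_K$ be independent Gaussian vectors such that $\tilde G_i$ has the law of $G$ on $O_i\cup A$ and on $O_i\cup Q$, while $\tilde G_i(A)$ and $\tilde G_i(Q)$ are independent given $\tilde G_i(O_i)$. Let $\tilde P_\sigma$ be the law of $\Psi_\sigma(\hat a_1\tilde G_1,\ldots,\hat a_K\tilde G_K)$. It has a density, because the Gaussian vectors are nondegenerate. Under this law $U$ determines all the $\tilde G_i(O_i)$. The rest of $U$ and the partition $\Theta$ are functions of the $\tilde G_i(A)$, and $V$ is a function of the $\tilde G_i(Q)$. Hence $\Theta$ and $V$ are independent given $U$.

It remains to compare the laws. Condition on values of $(a_i,m_i)_{i\le K}$ that satisfy (ii) and whose $a_i$ round to the $\hat a_i$. Write $aG$ for $(a_iG_i)_{i\le K}$. We claim that
\begin{align}
\pr\{\Psi_\sigma(X)\in F\}&\le\exp(K^3/2)\,\pr\{\Psi_\sigma(aG)\in F\}^{1/2},\label{eq:c1}\\
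\pr\{\Psi_\sigma(aG)\in F\}&\le\exp(K)\,\pr\{\Psi_\sigma(\hat aG)\in F\},\label{eq:c2}\\
\pr\{\Psi_\sigma(\hat aG)\in F\}&\le\exp(I_\sigma)\,\tilde P_\sigma(F)^{1/3}.\label{eq:c3}
\end{align}
The Cameron--Martin density of the shifts $m_i$ has second moment $\exp(\sum_i\|m_i\|^2)\le\exp(K^3)$, so \eqref{eq:c1} follows from the Cauchy--Schwarz inequality. On at most $k$ sites, the density of $a_iG_i$ relative to that of $\hat a_iG_i$ is at most $(\hat a_i/a_i)^k\le\exp(1)$, which gives \eqref{eq:c2}.

For \eqref{eq:c3}, let $\mathcal L$ be the density of the vectors $G_i(O_i\cup A\cup Q)$ relative to the $\tilde G_i$. Let $\rho_n$ run over the canonical correlations of $G_i(A)$ and $G_i(Q)$ given $G_i(O_i)$, for all $i\le K$, so that $I_\sigma=-\sum_n\log(1-\rho_n^2)/2$. Under the law of the $G_i$, canonical coordinates give
\[
\log\mathcal L=I_\sigma+\frac12\sum_n\rho_n(N_n^2-N_n'^2),
\]
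where the $N_n$ and $N_n'$ are independent standard normal variables. Hence
\[
\tilde E(\mathcal L^{3/2})=E(\mathcal L^{1/2})=\exp(I_\sigma/2)\prod_n(1-\rho_n^2/4)^{-1/2}\le\exp(3I_\sigma/2),
\]
where $\tilde E$ refers to the $\tilde G_i$. H\"older's inequality with exponents $3/2$ and $3$ gives \eqref{eq:c3}.

Combining \eqref{eq:c1}--\eqref{eq:c3}, averaging over $(a_i,m_i)$ and summing over the possible true descriptions proves \eqref{eq:dom} with $c_0=\exp(K^3+I_*)$.

\subsection{End of the proof}

Apply Lemma \ref{lem:code} with $\alpha=\varepsilon/(12k^2)$ to every pair $j<l$. By \eqref{eq:count}, \eqref{eq:info} and Lemma \ref{lem:mixed}, there is an $M$ with
\[
\log M\le\begin{cases}C_KL&(d=1),\\ C_Kk^{(1-H)/2}L^7&(d=2),\end{cases}
\qquad\pr\Big\{\max_{j<l}\beta_{j,l}(\theta_j)>M\Big\}\le\frac\varepsilon2+\frac\varepsilon4 .
\]
Proposition \ref{prop} gives $E\{d_{\rm TV}(\hat\pi,\pi_k)\}\le\varepsilon$ for $N\ge4kM/\varepsilon$. By (b), the laws of $\tilde Z(s)$ and of $Z(s)$ given $Z(x)=z$ are the images of $\hat\pi$ and $\pi_k$ under the same Markov kernel, so they are no further apart. Since $(1-H)/2=(2-\kappa)/4$ and $\log(1/\varepsilon)\le K\le\varepsilon^{-o(1)}$, Theorem \ref{thm} follows. \qed

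\medskip
We have neither proved nor ruled out a polynomial bound in the plane. The only source of the power $k^{(2-\kappa)/4}$ is the number of mixed cells along a straight line. A smaller power may be possible with fronts that bend around the boundaries between extremal functions.

\appendix
\section*{Appendix}

\subsection*{The Brown--Resnick model}

For a suitable $c$ we have $\gamma(h)=\int\{1-\cos(\xi^Th)\}\,c|\xi|^{-d-\kappa}\dd\xi$. Put $S(\xi)=c\max(1,|\xi|)^{-d-\kappa}$, which satisfies \eqref{eq:S}. The remainder $S_0(\xi)=c|\xi|^{-d-\kappa}-S(\xi)$ is nonnegative and supported in the unit ball, and $\int|\xi|^2S_0<\infty$. It is therefore the spectral density of a centred Gaussian process $W'$ with stationary increments, smooth paths and $W'(0)=0$.

With $G$ and $W'$ independent, $W=G+W'$ has semivariogram $\gamma$ and a smooth variance function $v$. We may use it in \eqref{eq:rep}: the intensities $\lambda_x$, and hence the joint law of $\theta_k$ and $Z(x)$, depend only on $\gamma$. Let $\psi$ be smooth, compactly supported and equal to one on $\cX$. The representation in Lemma \ref{lem:rep} holds with
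\[
a_i=1,\qquad m_i=\psi\,(\log\zeta_i+W_i'-v/2).
\]

\subsection*{The Schlather model}

Take $a_i=(2\pi)^{1/2}\zeta_i$ and $m_i=0$. The spectral density of $\rho$ is the isotropic $\kappa$-stable density $S_d(|\xi|)$ in dimension $d$. It is positive, smooth and asymptotic to a positive multiple of $|\xi|^{-d-\kappa}$ (Blumenthal \& Getoor, 1960, Theorem 2.1). The standard identity $S_d'(t)=-2\pi tS_{d+2}(t)$ for radial Fourier transforms gives the gradient bound in \eqref{eq:S}.

\subsection*{End of the proof of Lemma \ref{lem:rep}}

In both models $c=E\max(\inf_\cX Y,0)$ is positive. For the Schlather model this follows by shifting $G$ by a large multiple of $\psi\in\cH$. Since $\inf_\cX Z\ge\max_i\zeta_i\inf_\cX Y_i$, we have $\pr(\inf_\cX Z\le t)\le\exp(-c/t)$. Take $t=c/\log(12/\varepsilon)$, so that this probability is at most $\varepsilon/12$.

The variable $\sup_\cX|Y|$ has all moments, and $1/\zeta_i$ has a gamma distribution with shape $i$. So for integers $K>p\ge2$,
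\[
\sum_{i>K}\pr\Big(\zeta_i\sup_\cX Y_i\ge t\Big)\le C_p\,t^{-p}K^{1-p}.
\]
As $p$ is arbitrary, this is at most $\varepsilon/12$ for some $K\le\varepsilon^{-o(1)}$. This deals with (i).

For $i\le K$, $\log\zeta_i$ lies between $\log\zeta_K$ and $\log\zeta_1$. The variables $\log\zeta_1$ and $\log(K\zeta_K)$ have exponential tails, uniformly in $K$, and $\|\psi W'\|$ has Gaussian tails by Fernique's theorem. Hence (ii) fails with probability at most $C\exp(-cK)$. This is at most $\varepsilon/12$ once $K\ge C\log(2/\varepsilon)$. \qed

\subsection*{Proof of Lemma \ref{lem:screen}}

The use of a cut-off function below is modelled on low-rank estimates for inverses of elliptic operators (Bebendorf \& Hackbusch, 2003).

Translate, rotate and dilate so that the cube becomes the unit cube centred at the origin, and multiply $G$ by $r^{-H}$. Put $\omega=(d+\kappa)/2$. The norm of $\cH$ becomes $\|f\|^2=\int|\hat f|^2q$, where, uniformly in $r\le1$,
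\[
c(r+|\xi|)^{2\omega}\le q(\xi)\le C(r+|\xi|)^{2\omega},\qquad|\nabla q(\xi)|\le C(r+|\xi|)^{2\omega-1}.
\]
Let $\cH_O$ be the subspace of functions vanishing on $O$. Let $\cH_A$ and $\cH_Q$ be spanned by the representers in $\cH_O$ of evaluation at the points of $A$ and $Q$. Inner products of these representers are conditional covariances given $G(O)$. So the conditional canonical correlations $\rho_1\ge\rho_2\ge\cdots$ are the singular values of the form $\langle f,g\rangle$ on $\cH_A\times\cH_Q$. Since $-\log(1-t)\le t\{1-\log(1-t)\}$ for $0\le t<1$,
\begin{equation}\label{eq:I}
I(A;Q\mid O)=-\frac12\sum_n\log(1-\rho_n^2)\le\frac12\{1-\log(1-\rho_1^2)\}\sum_n\rho_n^2 .
\end{equation}
Fix a smooth function $\chi$ equal to one on the unit cube and supported inside the concentric cube of side $2$. As $\chi=1$ on $A$ and $\chi=0$ on $Q$,
\begin{equation}\label{eq:chi}
\langle f,\chi h\rangle=\langle f,h\rangle,\qquad\langle g,\chi h\rangle=0\qquad(f\in\cH_A,\ g\in\cH_Q,\ h\in\cH_O).
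\end{equation}

We first bound $\rho_1$. Write $f\in\cH_O$ as $f^-+f^+$, where $f^-$ carries the frequencies $|\xi|\le1$ and $f^+$ the rest. Since $d<2\omega<d+2$, the Cauchy--Schwarz inequality shows that $f^+$ and the first and second derivatives of $f^-$ are bounded everywhere by $C\|f\|$. It also gives $|f^-(0)|\le Cr^{-H}\|f\|\le C\|f\|/r$. At a point of $O$ we have $|f^-|=|f^+|\le C\|f\|$. Taking the better of the two resulting bounds at the origin yields
\[
|f^-(0)|\le C(1+\Delta)\|f\| .
\]
As $\omega<2$, the norm of $\chi f^-$ is at most a constant times its Sobolev norm of order $2$, and hence at most $C(1+\Delta)\|f\|$. Multiplication by $\chi$ is bounded on the Sobolev space of order $\omega$, in which $f^+$ has norm at most $C\|f\|$. Therefore $\|\chi f\|\le C(1+\Delta)\|f\|$.

Take unit vectors $f\in\cH_A$ and $g\in\cH_Q$ with $\langle f,g\rangle=\rho_1$. By \eqref{eq:chi},
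\begin{equation}\label{eq:rho1}
1=\langle f-\rho_1g,\chi f\rangle\le C(1+\Delta)(1-\rho_1^2)^{1/2}.
\end{equation}

We next bound $\sum\rho_n^2$. For $f\in\cH_A$ and $g\in\cH_Q$, \eqref{eq:chi} gives
\[
\langle f,g\rangle=\langle f,\chi g\rangle-\langle\chi f,g\rangle=\iint\overline{\hat f(\xi)}\,t(\xi,\eta)\,\hat g(\eta)\dd\xi\dd\eta,
\]
where $t(\xi,\eta)=c\,\hat\chi(\xi-\eta)\{q(\xi)-q(\eta)\}$. Restrict attention to the subspaces of codimension at most one on which $f^-(0)=0$ and $g^-(0)=0$. There $\hat f$ and $\hat g$ integrate to zero over the unit ball, so $t$ may be replaced by
\[
\tilde t(\xi,\eta)=t(\xi,\eta)-1_{\{|\xi|\le1\}}t(0,\eta)-1_{\{|\eta|\le1\}}t(\xi,0).
\]
The restricted form is thus a compression of the operator on $L^2(\mathbb R^d)$ with kernel $T=\tilde t/\{q(\xi)q(\eta)\}^{1/2}$. We claim that
\[
|T(\xi,\eta)|\le\begin{cases}
C|\xi|^{1-\omega}|\eta|^{1-\omega}&(|\xi|,|\eta|\le1),\\
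C|\xi|^{-3}|\eta|^{1-\omega}&(|\eta|\le1<|\xi|),\\
C|\xi|^{1-\omega}|\eta|^{-3}&(|\xi|\le1<|\eta|),\\
C|\xi|^{-1}(1+|\xi-\eta|)^{-3}&(|\xi|,|\eta|>1).
\end{cases}
\]
In the first case $t(0,0)=0$, and the mixed derivatives $\partial_\xi\partial_\eta t$ are bounded because they involve only $q$ and $\nabla q$. Hence $|\tilde t|\le C|\xi||\eta|$. In the second case $|\partial_\eta t|\le C|\xi|^{-3}$ by the rapid decay of $\hat\chi$, and the third is symmetric. In the fourth case, use the bound on $\nabla q$ if $|\xi-\eta|\le|\xi|/2$. Otherwise $|\xi|,|\eta|\le3|\xi-\eta|$, and the rapid decay of $\hat\chi$ suffices.

Put $R=2+|A|$. By Schur's test, the part of $T$ on $\{|\xi|>R,\,|\eta|>1\}$ has operator norm at most $C/R$. Since $2-2\omega>-d$, the remaining part has squared Hilbert--Schmidt norm at most
\[
C+C\int_{1<|\xi|\le R}|\xi|^{-2}\dd\xi\le C(\log R)^{d-1}.
\]
As $\cH_A$ has dimension $|A|$, the restricted form has squared Hilbert--Schmidt norm at most $C(\log R)^{d-1}+C|A|/R^2$. Removing the restrictions adds at most one row and one column, each of norm at most one. Hence $\sum\rho_n^2\le C(\log R)^{d-1}$. Together with \eqref{eq:I} and \eqref{eq:rho1}, this proves the lemma. \qed

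\subsection*{Proof of Lemma \ref{lem:dir}}

Identify directions with angles modulo $\pi$, and put $a=\pi/(2|\cR|)$ and $t=\lceil k^{1/2}\rceil$. Fix $r\in\cR$ and an integer $n$. Call a direction bad if some perpendicular strip of width $3r$ contains at least $n$ points of $\mathcal N_r$.

Suppose that the bad directions have measure greater than $a$. We can then choose $t$ of them with mutual angles at least $a/(2t)$, and one such strip for each. Two strips that meet at an angle $\phi\le\pi/2$ share at most $C/\phi$ points of $\mathcal N_r$, because these points are $r$-separated. Summing over pairs, Bonferroni's inequality gives
\[
k\ge tn-Ct^2\log(1+t)/a,
\]
and so $n\le Ck^{1/2}L^2$.

For any larger $n$, the bad directions therefore have measure at most $a$ at each scale. Their union over $r\in\cR$ has measure at most $\pi/2$, and every direction outside it has crowding less than $n$. \qed

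\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Alon, N., Katchalski, M. \& Pulleyblank, W. R. (1989). Cutting disjoint disks by straight lines. \emph{Discrete Comput. Geom.} \textbf{4}, 239--43.

Andrieu, C., Lee, A. \& Vihola, M. (2018). Uniform ergodicity of the iterated conditional SMC and geometric ergodicity of particle Gibbs samplers. \emph{Bernoulli} \textbf{24}, 842--72.

Bebendorf, M. \& Hackbusch, W. (2003). Existence of $\mathcal H$-matrix approximants to the inverse FE-matrix of elliptic operators with $L^\infty$-coefficients. \emph{Numer. Math.} \textbf{95}, 1--28.

Berman, S. M. (1973). Local nondeterminism and local times of Gaussian processes. \emph{Indiana Univ. Math. J.} \textbf{23}, 69--94.

Blumenthal, R. M. \& Getoor, R. K. (1960). Some theorems on stable processes. \emph{Trans. Am. Math. Soc.} \textbf{95}, 263--73.

Chatterjee, S. \& Diaconis, P. (2018). The sample size required in importance sampling. \emph{Ann. Appl. Prob.} \textbf{28}, 1099--135.

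Dombry, C., Engelke, S. \& Oesting, M. (2017). Bayesian inference for multivariate extreme value distributions. \emph{Electron. J. Statist.} \textbf{11}, 4813--44.

Dombry, C. \& \'Eyi-Minko, F. (2013). Regular conditional distributions of continuous max-infinitely divisible random fields. \emph{Electron. J. Prob.} \textbf{18}, no. 7, 1--21.

Dombry, C., \'Eyi-Minko, F. \& Ribatet, M. (2013). Conditional simulation of max-stable processes. \emph{Biometrika} \textbf{100}, 111--24. arXiv:1208.5376.

Dombry, C., Ribatet, M. \& Stoev, S. (2018). Probabilities of concurrent extremes. \emph{J. Am. Statist. Assoc.} \textbf{113}, 1565--82.

Fearnhead, P. (2004). Particle filters for mixture models with an unknown number of components. \emph{Statist. Comp.} \textbf{14}, 11--21.

Huggins, J. H. \& Roy, D. M. (2019). Sequential Monte Carlo as approximate sampling: bounds, adaptive resampling via $\infty$-ESS, and an application to particle Gibbs. \emph{Bernoulli} \textbf{25}, 584--622.

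Huser, R., Dombry, C., Ribatet, M. \& Genton, M. G. (2019). Full likelihood inference for max-stable data. \emph{Stat} \textbf{8}, e218.

Kabluchko, Z., Schlather, M. \& de Haan, L. (2009). Stationary max-stable fields associated to negative definite functions. \emph{Ann. Prob.} \textbf{37}, 2042--65.

Oesting, M. \& Schlather, M. (2014). Conditional sampling for max-stable processes with a mixed moving maxima representation. \emph{Extremes} \textbf{17}, 157--92.

Schlather, M. (2002). Models for stationary max-stable random fields. \emph{Extremes} \textbf{5}, 33--44.

Stein, M. L. (2011). When does the screening effect hold? \emph{Ann. Statist.} \textbf{39}, 2795--819.

Wang, Y. \& Stoev, S. A. (2011). Conditional sampling for spectrally discrete max-stable random fields. \emph{Adv. Appl. Prob.} \textbf{43}, 461--83.

}
\end{document}
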